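\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathcal{H}^{N-1}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\vphi}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\res}{\,\llcorner\,}
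\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[Regularity and stability near local minimizers]{Regularity and nonlinear stability near local minimizers for the modified Mullins-Sekerka and the surface diffusion flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension, a smooth periodic critical set of the area functional, or of the sharp-interface Ohta-Kawasaki energy, is shown to be stable for the (modified) Mullins-Sekerka flow if and only if it is a local minimizer. The perturbations are arbitrary sets of finite perimeter that are close in volume and in energy. Every weak solution starting near a smooth local minimizer is smooth after a short time and converges smoothly, at an exponential rate if the minimizer is strictly stable. The proof rests on an $\eps$-regularity theorem for weak solutions. For the surface diffusion flow, all smooth local minimizers are stable under $C^{1,\alpha}$ perturbations.
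\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study two volume preserving motions of periodic interfaces, in any dimension $N\geq2$, near a local minimizer of the energy that drives them. The first one is the modified Mullins-Sekerka flow. For a smooth family $(E_t)_t$ of subsets of the flat torus $\T^N$ and a parameter $\gamma\geq0$ it reads
\beq\label{MS}
\begin{cases}
V_t=[\pa_{\nu_t}w_t] & \text{on }\pa E_t,\\
\Delta w_t=0 & \text{in }\T^N\setminus\pa E_t,\\
w_t=H_t+4\gamma v_{E_t} & \text{on }\pa E_t,\\
-\Delta v_{E_t}=2(\chi_{E_t}-|E_t|) & \text{in }\T^N.
\end{cases}
\eeq
Here $\nu_t$, $V_t$ and $H_t$ are the outer normal, the normal velocity and the mean curvature. The potential $v_{E_t}$ has zero average, and the bracket denotes the value from outside $E_t$ minus the value from inside. The second motion is the surface diffusion flow
\beq\label{SD}
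V_t=\Delta_\tau H_t\qquad\text{on }\pa E_t .
\eeq
Both are gradient flows of the sharp-interface Ohta-Kawasaki energy
\beq\label{J}
J(E):=P(E)+\gamma\int_{\T^N}|Dv_E|^2\,dx,
\eeq
where $P$ is the perimeter and $\gamma=0$ in the case of \eqref{SD}. Classical solutions exist for a short time \cite{ES97,EscNis,EMS} and may then become singular. For \eqref{MS} one can construct global weak solutions, starting from any set of finite perimeter, by minimizing movements \cite{LS,Ro,HS}.

Acerbi, Fusco, Julin and Morini \cite{AFJM} proved that for $N\leq3$ a \emph{strictly stable} critical set $F$ of $J$ attracts nearby classical solutions of both flows, exponentially fast and up to a translation. Their initial sets are $C^{2,\alpha}$ graphs over $\pa F$ with small dissipation. The gradient flow structure suggests a stronger statement: local minimality alone should decide stability, and closeness should be measured only by volume and energy. We prove this for \eqref{MS}.

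\vspace{5pt}
\noindent{\bf Main Result.} {\em Let $N\geq2$, $\gamma\geq0$, and let $F\subset\T^N$ be a smooth volume-constrained local minimizer of $J$. Let $E_0$ be any set of finite perimeter such that
\beq\label{data}
|E_0|=|F|,\qquad |E_0\Delta F|\leq\de,\qquad J(E_0)\leq J(F)+\de .
\eeq
If $\de$ is small, then every weak solution of \eqref{MS} starting from $E_0$ is a smooth solution for all $t\geq\de^{\kappa_1}$, where $\kappa_1>0$ does not depend on $\de$. It converges in $C^\infty$ to a local minimizer with the same energy as $F$. If $F$ is strictly stable, the limit is a translate of $F$ and the convergence is exponential. Conversely, a smooth critical set which is not a local minimizer is unstable.}
\vspace{5pt}

\noindent The precise statement is Theorem~\ref{main1}. Weak solutions (Definition~\ref{def:weak}) exist for all data and include all limits of minimizing movements. The theorem follows from an $\eps$-regularity result, Theorem~\ref{th:reg}, which needs neither minimality nor criticality: a weak solution that is close in volume and energy to any smooth set becomes smooth shortly afterwards. Along the way we obtain weak-strong uniqueness for \eqref{MS} in every dimension. For \eqref{SD} we prove in Theorem~\ref{main2} global existence and convergence near every smooth local minimizer, for data that are close in $C^{1,\alpha}$.

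A few words on the hypotheses. For $N\leq7$ every local minimizer is smooth (see \cite{AFM,JuPi}), so in these dimensions the result covers all of them. Local minimizers need not be strictly stable. For $\gamma=0$ a union of two parallel slabs is an example, and it also shows that the limit need not be a translate of $F$. A waiting time is unavoidable, since $E_0$ and $F$ may have different topology. The energy condition in \eqref{data} cannot be dropped: for $\gamma=0$, detaching a very thin layer from a slab produces an equilibrium with twice the energy. Finally, the Main Result is false for \eqref{SD}, because a ball together with a tiny second ball does not move by surface diffusion.

We now compare our results with earlier work. The stability of spheres goes back to \cite{ES98,EMS}, among others. The dimensional restriction of \cite{AFJM} was removed for \eqref{SD} by Diana, Fusco and Mantegazza \cite{DFM} and by De Gennaro, Diana, Kubin and Kubin \cite{DDKK}, the latter for data close in $C^{1,1}$. For \eqref{MS} it was removed very recently by De Gennaro and Kubin \cite{DK}, for data close in $C^{3,\alpha}$. These papers concern classical solutions and strictly stable sets.

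For weak solutions of \eqref{MS} with $\gamma=0$, the long-time behavior has been studied for $N=2$ in \cite{JMPS,ADK} and for $N=3$ in \cite{JMOS}. These works treat large data, which we do not, and rely on quantitative Alexandrov theorems for special limit shapes. The convergence obtained in \cite{JMOS} is in volume and perimeter. Eventual smoothness was proved for a different motion, the volume preserving mean curvature flow, when $N\leq3$ \cite{AJJ}. Weak-strong uniqueness for \eqref{MS} is due to Fischer, Hensel, Laux and Simon \cite{FHLS} for $N\leq 3$ and $\gamma=0$. They work in a bounded domain and need the energy inequality only from the initial time. Their proof uses that, for $N\leq3$, an interface with bounded dissipation which is close in energy to a smooth one is a $C^1$ graph. This is not available in higher dimensions, where traces of $H^1$ functions are not integrable enough for Allard's theorem.

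Let us outline the argument. We measure the distance of a rough set $E$ from a smooth set $S$ by an \emph{excess} $e(E|S)$, which is the relative entropy of \cite{FH,FHLS}. We measure the distance between their curvatures by a quantity $\cD(E|S)$, which is a squared $H^1(\T^N)$ norm. The first ingredient is the estimate
\beq\label{intro1}
\sup_t e(E_t|S_t)+\int\min\{\cD(E_t|S_t),1\}\,dt\leq C\,e(E_0|S_0)
\eeq
for a weak solution $E_t$ and a smooth solution $S_t$. In place of a graph representation, we construct a function in $H^1(\T^N)$ which is nonpositive in $E$, nonnegative outside, and close to the signed distance from $S$. The second ingredient is static. If $e(E|S)+\cD(E|S)\leq\de$, then there is a set $S'$, close to $S$ in a high norm, with
\beq\label{intro2}
e(E|S')\leq\de^{1+\kappa}.
\eeq
This is in the spirit of the excess decay of De Giorgi and Allard \cite{All72}, but it holds without any regularity of $\pa E$. The proofs use a monotonicity formula as in Sch\"atzle \cite{Sch} and a quantitative variant of Allard's strong constancy lemma \cite{All86}.

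By \eqref{intro1}, a time at which \eqref{intro2} applies comes very soon. At that time we replace $S_t$ by the smooth solution starting from $S'$, and repeat. The excess decays superexponentially and the waiting times are summable. Hence the weak solution coincides with a smooth one after a short time. The long-time behavior then follows by the method of \L ojasiewicz and Simon \cite{Simon}. See \cite{GG} for its use in surface diffusion, and \cite{AK} for the equivalence of stability and local minimality for analytic gradient flows in finite dimensions.

Some questions remain open. Our exponent $\kappa_1$ is small, whereas scaling suggests $3/(N-1)$. We do not treat singular minimizers in dimension $N\geq8$, nor interfaces that meet the boundary of a container.

The paper is organized as follows. Section~\ref{sec:prel} collects the facts on $J$ that we need and introduces the excess. Sections~\ref{sec:MS} and~\ref{sec:SD} contain the results on \eqref{MS} and on \eqref{SD}. The auxiliary statements are proved in Section~\ref{sec:tech}.

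\section{The nonlocal perimeter, its variations and the excess}\label{sec:prel}

Subsets of $\T^N=\R^N/\mathbb Z^N$ have measure in $(0,1)$ and are identified up to null sets. Unless another measure is indicated, integrals over boundaries are taken with respect to $\Ha$, and all others with respect to the Lebesgue measure. Integrals and norms without a domain refer to $\T^N$. For $f$ with zero average, $\|f\|_{H^{-1}}:=\sup\{\langle f,\vphi\rangle:\|D\vphi\|_{L^2}\leq1\}$. We write $f_+,f_-\geq0$ for the positive and negative parts of $f$, and $h^{k,\alpha}$ for the closure of $C^\infty$ in $C^{k,\alpha}$.

If $G$ is the Green's function of the torus, then $v_E=2\int_EG(\cdot,y)\,dy$. These potentials are bounded in $C^1$, uniformly in $E$. Given a regular set $S$ and a small function $\psi$ on $\pa S$, we denote by $S_\psi$ the set obtained by moving each $y\in\pa S$ to $y+\psi(y)\nu_S(y)$.

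If $S=S_t$ moves with normal velocity $V$, then (see \cite{ChSte,AFM,AFJM})
\beq\label{first}
\frac d{dt}J(S_t)=\int_{\pa S}(H_S+4\gamma v_S)V,\qquad \pa_tv_S=2\int_{\pa S}G(\cdot,y)V(y).
\eeq
The derivative of $H_S+4\gamma v_S$ along the normal trajectories is
\beq\label{second}
L_SV:=-\Delta_\tau V-|B_S|^2V+4\gamma\,\pa_\nu v_S\,V+8\gamma\int_{\pa S}G(\cdot,y)V(y),
\eeq
where $B_S$ is the second fundamental form. Along smooth solutions of \eqref{MS} we have $\pa_t\chi_{E_t}=\Delta w_t$, so that
\beq\label{diss}
-\frac d{dt}J(E_t)=\|Dw_t\|^2_{L^2}=\|\pa_t\chi_{E_t}\|^2_{H^{-1}} .
\eeq

\begin{definition}
A smooth set $F$ is \emph{critical} if $H_F+4\gamma v_F$ is constant on $\pa F$. It is a \emph{local minimizer} if $J(E)\geq J(F)$ whenever $|E|=|F|$ and $|E\Delta F|$ is small enough. A critical set is \emph{strictly stable} if $\langle L_F\vphi,\vphi\rangle>0$ for every nonzero $\vphi\in H^1(\pa F)$ which is $L^2$-orthogonal to the constants and to $T(\pa F):=\{z\cdot\nu_F:z\in\R^N\}$.
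\end{definition}

The following inequality is of a classical type. For strictly stable sets a closely related estimate is proved in \cite{DK}.

\begin{proposition}[\L ojasiewicz-Simon inequality]\label{prop:LS}
Let $F$ be a smooth critical set. There exist $\theta\in(0,\frac12]$ and $C>0$ such that, if $E=F_\psi$, $|E|=|F|$ and $\|\psi\|_{C^3(\pa F)}$ is small enough, then
\[
|J(E)-J(F)|^{1-\theta}\leq C\min_{\lambda\in\R}\|H_E+4\gamma v_E-\lambda\|_{L^2(\pa E)} .
\]
If $F$ is strictly stable, one can take $\theta=\frac12$, and every such $E$ which is critical is a translate of $F$.
\end{proposition}

We now turn to nonsmooth sets. Area may be lost in a limit of boundaries, so we record it separately.

\begin{definition}[States and interfaces]\label{def:state}
A \emph{state} is a pair $(E,m)$, where $E$ has finite perimeter and $P(E)\leq m<\infty$. Its energy is $J(E,m):=m+\gamma\int|Dv_E|^2$.

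An \emph{interface} is a pair $(E,\mu)$ with $\mu=\Ha\res\pa^*E+\mu'$, where $\mu'$ is a finite $(N-1)$-rectifiable measure with integer multiplicity, possibly zero. We denote by $\nu$ a unit normal to $\mu$, equal to $\nu_E$ on $\pa^*E$. A function $f\in H^1(\T^N)$ is \emph{a curvature} of $(E,\mu)$ if
\beq\label{GT}
\de\mu(X):=\int(\Div X-\nu\cdot DX\nu)\,d\mu=\int_E\Div(fX)\qquad\text{for all }X\in C^1(\T^N;\R^N).
\eeq
A sequence of interfaces $(E_j,\mu_j)$ with curvatures $f_j$ \emph{approximates} $(E,m)$ if $|E_j\Delta E|\to0$ and $\mu_j(\T^N)\to m$. The \emph{slope} of a state is
\[
\sigma(E,m):=\inf\,\liminf_{j\to\infty}\|D(f_j+4\gamma v_{E_j})\|_{L^2},
\]
where the infimum is taken over all approximating sequences, and $\inf\emptyset=+\infty$.
\end{definition}

Let $S$ be a set of class $C^4$, with signed distance $d$, negative in $S$. Fix $r_0>0$ such that $\{|d|<2r_0\}$ is a regular tubular neighborhood of $\pa S$. In $U:=\{|d|<r_0\}$ let $n:=Dd$, and let $\pi$ be the projection onto $\pa S$. By the \emph{$C^j$ bounds on $S$} we mean $r_0$ and $\|d\|_{C^j(U)}$. The reference sets appearing in any one argument will be $C^2$-close to a compact family, and we use the same $r_0$ for all of them.

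Fix an odd nondecreasing $\beta\in C^\infty(\R)$, constant on $[r_0/2,\infty)$, with $\beta'(0)=1$, $\beta'''(0)<0$ and $\beta'<1$ away from $0$. Set
\[
\vt=\vt_S:=\beta(d),\qquad \xi:=D\vt .
\]
Then $|\vt|$ is comparable to $|d|$, and $1-|\xi|$ is comparable to $\vt^2$. On $\pa S$ we have $\xi=\nu_S$ and $\Delta\vt=H_S$.

\begin{definition}[Excess]
Given a state $(E,m)$, let $\rho:=\chi_E-\chi_S$ and $b:=\int\rho\vt=\int_{E\Delta S}|\vt|$. We set
\[
e(E,m|S):=m-\int_E\Delta\vt+b,\qquad
\cD(E,m|S):=\inf\,\liminf_{j\to\infty}\|f_j-\Delta\vt\|^2_{H^1},
\]
where the infimum is again over all sequences approximating $(E,m)$.
\end{definition}

By construction, $\sigma$ and $\cD$ are lower semicontinuous, hence Borel, functions of their arguments. The divergence theorem gives
\beq\label{tilt}
e(E,m|S)=m-P(E)+\int_{\pa^*E}(1-\xi\cdot\nu)+b,\qquad 2(1-\xi\cdot\nu)=|\nu-\xi|^2+1-|\xi|^2 .
\eeq
Thus the excess is nonnegative, and it vanishes only if $E=S$ and $m=P(S)$.

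\begin{lemma}\label{lm:excess}
With constants depending only on $N$, $\gamma$ and the $C^4$ bounds on the reference sets:
\begin{itemize}
\item[(i)] $\int|\rho\vphi|\leq C\sqrt b\,\|\vphi\|_{H^1}$ for all $\vphi\in H^1$. In particular $|E\Delta S|+\|v_E-v_S\|_{H^1}\leq C\sqrt b$.
\item[(ii)] $e(E,m|S)\leq J(E,m)-J(S)+C|E\Delta S|$.
\item[(iii)] If $e(E,m|S)\leq1$, then $e(E,m|S')\leq C\big(e(E,m|S)+\|\vt_{S'}-\vt_S\|_{C^1}^2\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
On each normal segment of $U$ we have $(\int|\rho|)^2\leq C\int|\rho\vt|$ and $\sup\vphi^2\leq C\int(\vphi^2+|D\vphi|^2)$. Outside $U$ we have $|\vt|\geq c$. This gives the first inequality in (i), and the others follow by taking $\vphi=1$ and $\vphi=v_E-v_S$. Item (ii) follows from $P(S)=\int_S\Delta\vt$ and $\int(|Dv_E|^2-|Dv_S|^2)=2\int\rho(v_E+v_S)$.

For (iii), let $\eps:=\|\vt_{S'}-\vt_S\|_{C^1}$. The boundary term in \eqref{tilt} is estimated using that $1-\xi\cdot\nu$ is comparable to $|\nu-\xi|^2+\vt^2$ and that $P(E)\leq C$. On $S\Delta S'$ we have $|\vt_S|+|\vt_{S'}|\leq\eps$. Hence $\int_{E\Delta S'}|\vt_{S'}|\leq b+\eps|E\Delta S|+\eps|S\Delta S'|\leq C(b+\eps^2)$.
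\end{proof}

\section{Nonlinear stability for the modified Mullins-Sekerka flow}\label{sec:MS}

Our weak solutions are curves of maximal slope in the sense of De Giorgi, see \cite{AGS}. For the Mullins-Sekerka flow this point of view was developed by Hensel and Stinson \cite{HS}.

\begin{definition}[Weak solutions]\label{def:weak}
A family of states $(E_t,m_t)_{t\geq0}$ with $|E_t|=|E_0|$ is a \emph{weak solution} of \eqref{MS} if $t\mapsto\chi_{E_t}-\chi_{E_0}$ is locally absolutely continuous from $[0,\infty)$ to $H^{-1}$, the function $t\mapsto J(E_t,m_t)$ is nonincreasing, and
\beq\label{EDI}
\frac d{dt}J(E_t,m_t)\leq-\frac12\|\pa_t\chi_{E_t}\|_{H^{-1}}^2-\frac12\sigma(E_t,m_t)^2\qquad\text{for a.e. }t>0 .
\eeq
It \emph{starts from $E_0$} if $m_0=P(E_0)$. It is \emph{smooth} on an interval if there $m_t=P(E_t)$ and $(E_t)_t$ is a $C^\infty$ solution of \eqref{MS}.
\end{definition}

Constant sequences are allowed in the definition of $\sigma$. Hence classical solutions satisfy \eqref{EDI}, by \eqref{diss}. So do $BV$ solutions and integral varifold solutions, as in \cite{LS,HS}, whenever the sharp energy inequality holds between almost every pair of times. Note that a time translate of a weak solution is a weak solution.

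\begin{proposition}[Existence of weak solutions]\label{prop:exist}
For every set $E_0$ of finite perimeter there is a weak solution starting from $E_0$. More precisely, every limit of the minimizing movements scheme is a weak solution, for a suitable choice of $m_t$.
\end{proposition}

We also need the classical theory \cite{ES97,EscNis}, in the following form. For a smooth set $F$ we write $\hh^k:=h^{k,1/2}(\pa F)$, with norm $\|\cdot\|_k$.

\begin{theorem}[Local-in-time existence and uniqueness]\label{th:local}
Let $F$ be a smooth set and let $k\geq12$. There exist $\eps_1,T,C>0$ with the following property. For every $\psi_0\in\hh^k$ with $\|\psi_0\|_k\leq\eps_1$ there is a unique $\psi\in C([0,T];\hh^k)\cap C^1([0,T];\hh^{k-3})$ such that $\psi(0)=\psi_0$ and $F_{\psi(t)}$ solves \eqref{MS}. It is smooth for $t>0$. Any two such solutions satisfy, for $t\in[0,T]$,
\beq\label{lip}
\|\pa_t\psi(t)\|_{k-3}\leq C,\qquad \|\psi(t)-\tilde\psi(t)\|_k\leq C\|\psi_0-\tilde\psi_0\|_k .
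\eeq
\end{theorem}

We denote by $\psi^0$ the solution with $\psi_0=0$. If $F$ is critical, then $\psi^0\equiv0$. The two main results of this section are the following.

\begin{theorem}[$\eps$-regularity]\label{th:reg}
Let $F\subset\T^N$ be a smooth set and let $k\geq12$. There exist $T,\de_1,\kappa_1,C>0$ such that every weak solution with
\[
e(E_0,m_0|F)\leq\de\leq\de_1
\]
is smooth on $[\de^{\kappa_1},T]$. On this interval $E_t=F_{\psi(t)}$, with $\|\psi(t)-\psi^0(t)\|_k\leq C\de^{1/6}$.
\end{theorem}

\begin{theorem}[Main result]\label{main1}
Let $N\geq2$, $\gamma\geq0$, and let $F\subset\T^N$ be a smooth critical set. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $F$ is a local minimizer.
\item[(b)] For some $k$, one has $J(F_\psi)\geq J(F)$ whenever $|F_\psi|=|F|$ and $\|\psi\|_{C^k(\pa F)}$ is small enough.
\item[(c)] For every $\eps>0$ there is $\de>0$ such that all weak solutions starting from a set $E_0$ as in \eqref{data} satisfy $|E_t\Delta F|\leq\eps$ for all $t\geq0$.
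\end{itemize}
If they hold, there exist $\de_0,\kappa_1,c_F>0$ with the following property. Let $E_0$ satisfy \eqref{data} with $\de\leq\de_0$. Then every weak solution starting from $E_0$ is smooth on $[\de^{\kappa_1},\infty)$. Moreover, there is a smooth local minimizer $F_\infty$, with $J(F_\infty)=J(F)$, such that $E_t=(F_\infty)_{\psi_t}$ for large $t$ and
\beq\label{alg}
\|\psi_t\|_{C^j(\pa F_\infty)}=O(t^{-c_F})\quad\text{as }t\to\infty,\qquad\text{for every }j .
\eeq
If $F$ is strictly stable, then \textup{(a)--(c)} hold, $F_\infty$ is a translate of $F$, and
\beq\label{exp}
\|\psi_t\|_{C^j(\pa F_\infty)}=O(\mathrm e^{-c_Ft})\quad\text{as }t\to\infty,\qquad\text{for every }j .
\eeq
\end{theorem}

The proofs depend on two propositions, which are established in Section~\ref{sec:tech}. We call a classical solution $(S_t)_{t\in I}$ of \eqref{MS}, on a compact interval $I$, \emph{regular} if $t\mapsto\vt_{S_t}$ belongs to $C(I;C^{10})\cap C^1(I;C^5)$. The solutions of Theorem~\ref{th:local} that stay in a small ball of $\hh^k$ are regular, with uniform bounds.

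\begin{proposition}[Relative energy inequality]\label{prop:rel}
Let $(S_t)_{t\in I}$ be a regular solution on $I=[t_1,t_2]\subset[0,\infty)$. Then every weak solution satisfies
\[
\sup_{t\in I}e(E_t,m_t|S_t)+\int_I\min\{\cD(E_t,m_t|S_t),1\}\,dt\leq C\,e(E_{t_1},m_{t_1}|S_{t_1}).
\]
The constant depends only on $N$, $\gamma$, $r_0$ and on upper bounds for $t_2-t_1$ and for the above norms of $\vt_{S_t}$. In particular, a weak solution which equals $(S_{t_1},P(S_{t_1}))$ at time $t_1$ equals $(S_t,P(S_t))$ for all $t\in I$.
\end{proposition}

Note that $E_t$ and $S_t$ are not required to have the same volume.

\begin{proposition}[Improvement of the excess]\label{prop:improve}
Let $F$ be a smooth set and let $k\geq12$. There exist $\eps_2,\de_2,\kappa\in(0,1)$ with the following property. If $\vphi\in\hh^k$, $\|\vphi\|_k\leq\eps_2$, and a state $(E,m)$ satisfies
\[
e(E,m|F_\vphi)+\cD(E,m|F_\vphi)\leq\de\leq\de_2,
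\]
then there is $\hat\vphi\in C^\infty(\pa F)$ such that $\|\hat\vphi\|_k\leq\de^{1/4}$ and $e(E,m|F_{\vphi+\hat\vphi})\leq\de^{1+\kappa}$.
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:reg}}]
Fix a small $\eps_*\leq\min\{\eps_1,\eps_2\}$. Reduce the time $T$ of Theorem~\ref{th:local} so that $\|\psi^0(t)\|_k\leq\eps_*/2$ on $[0,T]$.

\vspace{5pt}
\noindent{\bf Step 1.} {\it (Iteration)} Set $a_0:=\de$ and $a_{j+1}:=a_j^{1+\kappa/2}$. We construct times $0=t_0\leq t_1\leq\dots$ and solutions $S^j_t=F_{\psi^j(t)}$ on $[t_j,T]$ such that
\beq\label{iter}
e(E_{t_j},m_{t_j}|S^j_{t_j})\leq a_j,\qquad t_{j+1}-t_j\leq a_j^{\kappa/4},\qquad \sup_{[t_{j+1},T]}\|\psi^{j+1}-\psi^j\|_k\leq Ca_j^{1/6},
\eeq
where $C$ is the constant in \eqref{lip}. If $\de_1$ is small, then
\beq\label{sums}
\sum_ja_j^{\kappa/4}<\de^{\kappa/5}<T,\qquad \sum_jCa_j^{1/6}\leq2C\de^{1/6}\leq\eps_*/2 .
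\eeq
Hence all the $\psi^j$ stay in the ball of radius $\eps_*$, and Proposition~\ref{prop:rel} applies to them with a single constant $C_1$.

Suppose that $t_j$ and $\psi^j$ have been found. By Proposition~\ref{prop:rel},
\beq\label{itersup}
\sup_{t\in[t_j,T]}e(E_t,m_t|S^j_t)\leq C_1a_j,
\eeq
and there is $t_{j+1}\in[t_j,t_j+a_j^{\kappa/4}]$ at which $\min\{\cD,1\}\leq C_1a_j^{1-\kappa/4}<1$. At this time we apply Proposition~\ref{prop:improve}, with $\vphi=\psi^j(t_{j+1})$ and with $2C_1a_j^{1-\kappa/4}$ in place of $\de$. Note that $(1-\frac\kappa4)(1+\kappa)>1+\frac\kappa2$ and $\frac14(1-\frac\kappa4)>\frac16$. So, if $\de_1$ is small, we obtain $\hat\vphi$ with
\[
\|\hat\vphi\|_k\leq a_j^{1/6},\qquad e(E_{t_{j+1}},m_{t_{j+1}}|F_{\vphi+\hat\vphi})\leq a_{j+1}.
\]
Let $\psi^{j+1}$ be the solution which equals $\vphi+\hat\vphi$ at time $t_{j+1}$. The last inequality in \eqref{iter} follows from \eqref{lip}.

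\vspace{5pt}
\noindent{\bf Step 2.} {\it (Passage to the limit)} Let $\kappa_1:=\kappa/5$. By \eqref{iter} and \eqref{sums}, $t_j\to t_\infty<\de^{\kappa_1}$, and $\psi^j$ converges in $C([t_\infty,T];\hh^k)$ to some $\psi$ with $\|\psi-\psi^0\|_k\leq2C\de^{1/6}$. By \eqref{lip}, $\psi$ is the solution with datum $\psi(t_\infty)$, so it is smooth for $t>t_\infty$. Letting $j\to\infty$ in \eqref{itersup} gives $e(E_t,m_t|F_{\psi(t)})=0$ for every $t\in[t_\infty,T]$. Thus $E_t=F_{\psi(t)}$ and $m_t=P(E_t)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main1}}]
Clearly (a) implies (b). Strictly stable sets satisfy (a) by \cite[Theorem~1.1]{AFM}. Fix $k\geq12$, not smaller than the integer in (b) if (b) holds, and let $T$ be given by Theorem~\ref{th:reg}. We write $\cG(t):=J(E_t,m_t)-J(F)$.

\vspace{5pt}
\noindent{\bf Step 1.} {\it (Stopping time)} Let $\eps>0$ be small, and let $E_0$ satisfy \eqref{data} with $\de$ small compared with $\eps^2$. By Lemma~\ref{lm:excess}(ii) and by Proposition~\ref{prop:rel} with $S_t\equiv F$,
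\beq\label{start}
e(E_t,m_t|F)\leq C\de\qquad\text{for }t\in[0,T].
\eeq
Let $\bar t\leq\infty$ be the largest time such that $|E_t\Delta F|\leq\eps$ on $[0,\bar t)$. By \eqref{start} and Lemma~\ref{lm:excess}(i), $\bar t\geq T$. Since $\cG\leq\de$, Lemma~\ref{lm:excess}(ii) gives $e(E_t,m_t|F)\leq C\eps$ for all $t<\bar t$. We apply Theorem~\ref{th:reg} starting from each of these times. It shows that the solution is smooth on $I:=[T/2,\bar t+T)$, where $E_t=F_{\psi(t)}$ and $\|\psi(t)\|_k\leq C\eps^{1/6}$. Proposition~\ref{prop:LS}, the trace and Poincar\'e inequalities, and \eqref{diss} yield
\beq\label{LSflow}
|\cG(t)|^{1-\theta}\leq C\|Dw_t\|_{L^2},\qquad \cG'(t)=-\|Dw_t\|_{L^2}^2\qquad\text{for }t\in I .
\eeq

\vspace{5pt}
\noindent{\bf Step 2.} {\it ((b) implies (c))} If (b) holds and $\eps$ is small, then $\cG\geq0$ on $I$. Where $\cG>0$, \eqref{LSflow} gives $\|\pa_t\chi_{E_t}\|_{H^{-1}}=\|Dw_t\|_{L^2}\leq-C(\cG^\theta)'$. Once $\cG$ vanishes, the flow is at rest. Hence
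\beq\label{length}
\|\chi_{E_t}-\chi_{E_s}\|_{H^{-1}}\leq C\cG(s)^\theta\qquad\text{for }s\leq t\text{ in }I .
\eeq
Taking $s=T/2$, and using Lemma~\ref{lm:excess}(i) and \eqref{start}, we get
\[
|E_t\Delta F|^2\leq C\int(\chi_{E_t}-\chi_F)\vt_F\leq C\de+C\de^\theta\qquad\text{for }t\in I .
\]
For small $\de$ the right-hand side is less than $\eps^2$. This forces $\bar t=\infty$, and (c) follows. By \eqref{start} and Theorem~\ref{th:reg} the solution is smooth on $[\de^{\kappa_1},\infty)$, after decreasing $\kappa_1$ slightly.

\vspace{5pt}
\noindent{\bf Step 3.} {\it ((c) implies (a))} Suppose that (c) holds and (a) fails. For every $\de>0$ there is then a set $E_0$ as in \eqref{data} with $J(E_0)<J(F)$. Take a weak solution starting from it. If $\de$ is small, then $\bar t=\infty$ by (c). Since $\cG(t)\leq\cG(0)<0$, \eqref{LSflow} gives $\cG'\leq-c|\cG(0)|^{2-2\theta}$ for all $t\geq T/2$. This is impossible, because $J\geq0$.

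\vspace{5pt}
\noindent{\bf Step 4.} {\it (Convergence)} We return to the setting of Step 2. By \eqref{length} and the bound on $\|\psi(t)\|_k$, the sets $E_t$ converge in $C^k$ to a set $F_\infty$. Since $\|Dw_t\|_{L^2}^2$ is integrable in time, $F_\infty$ is critical. Hence it is smooth, by elliptic regularity (see \cite{JuPi}). Proposition~\ref{prop:LS} gives $J(F_\infty)=J(F)$, so $F_\infty$ is a local minimizer if $\eps$ is small. The same proposition shows that $F_\infty$ is a translate of $F$ in the strictly stable case.

By \eqref{LSflow}, $\cG'\leq-c\,\cG^{2-2\theta}$. Thus $\cG$ decays exponentially if $\theta=\frac12$, and $\cG(t)=O(t^{-1/(1-2\theta)})$ otherwise. Lemma~\ref{lm:excess} and \eqref{length} give $|E_t\Delta F_\infty|\leq C\cG(t)^{\theta/2}$, and then $e(E_t,m_t|F_\infty)\leq C\cG(t)^{\theta/2}$. Now fix $j\geq12$ and apply Theorem~\ref{th:reg} with $F_\infty$ and $j$ in place of $F$ and $k$. We find $T_j,C_j>0$ such that $\|\psi_{t+T_j}\|_{C^j}\leq C_j\cG(t)^{\theta/12}$ for all large $t$. This proves \eqref{alg} and \eqref{exp}.
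\end{proof}

For regular data there is no waiting time. This gives the global existence and convergence of \cite[Theorem~3.4]{AFJM} and of \cite{DK} for all smooth local minimizers, with no assumption on the initial dissipation.

\begin{corollary}
Let $F$ be a smooth local minimizer, $M>0$ and $\alpha\in(0,1)$. Let $E_0=F_\psi$, where $\psi\in h^{2,\alpha}(\pa F)$, $|\psi|\leq r_0$, $\|\psi\|_{C^{2,\alpha}}\leq M$ and $|E_0|=|F|$. If $|E_0\Delta F|$ is small enough, then the classical solution of \eqref{MS} starting from $E_0$ exists for all times and converges as in Theorem~\ref{main1}.
\end{corollary}

\begin{proof}
By interpolation, $\psi$ is small in $C^{2,\alpha/2}$. Hence \eqref{data} holds with $\de$ as small as we wish. By \cite{EscNis} (see also \cite[Theorem~3.3]{AFJM}), the classical solution exists on an interval $[0,T_0]$ independent of $E_0$. Continue it after time $T_0/2$ by Proposition~\ref{prop:exist}. The result is a weak solution, and it is smooth for $t\geq\de^{\kappa_1}$. It suffices to take $\de^{\kappa_1}<T_0/2$.
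\end{proof}

\begin{remark}
In Steps 2 and 4, the convergence relied on minimality only through $\cG\geq0$. So the same proof gives the following. If a weak solution has a smooth critical set $F$ as an $L^1$ cluster point at infinity, and $J(E_t,m_t)\to J(F)$, then it is eventually smooth and converges to $F$ in $C^\infty$.
\end{remark}

\section{Nonlinear stability for the surface diffusion flow}\label{sec:SD}

In this section $\gamma=0$. We use the following result of LeCrone, Shao and Simonett \cite[Sections 2.4 and 4]{LSS}. It is proved there for a class of possibly noncompact hypersurfaces that includes the periodic ones. The estimate below is their Lipschitz dependence on the data, applied with the stationary solution $\psi\equiv0$.

\begin{theorem}[Local-in-time existence and uniqueness, \cite{LSS}]\label{th:LSS}
Let $F$ be a smooth critical set and let $\alpha\in(0,1)$. There exist $T,C>0$ such that, for every sufficiently small $\psi_0\in h^{1,\alpha}(\pa F)$, equation \eqref{SD} has a unique solution $F_{\psi(t)}$ with $\psi\in C([0,T];h^{1,\alpha})$, $\psi(0)=\psi_0$ and $t^{3/4}\psi(t)\to0$ in $h^{4,\alpha}$ as $t\to0$. It is smooth for $t>0$, and
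\[
\|\psi(t)\|_{C^{1,\alpha}}+t^{3/4}\|\psi(t)\|_{C^{4,\alpha}}\leq C\|\psi_0\|_{C^{1,\alpha}}\qquad\text{for }t\in(0,T].
\]
\end{theorem}

\begin{theorem}[Main result]\label{main2}
Let $N\geq2$, $\alpha\in(0,1)$, and let $F\subset\T^N$ be a smooth local minimizer of the perimeter. There exist $\de_0,c_F>0$ with the following property. If $E_0=F_{\psi_0}$, with $\psi_0\in h^{1,\alpha}(\pa F)$, $\|\psi_0\|_{C^{1,\alpha}}\leq\de_0$ and $|E_0|=|F|$, then the solution of \eqref{SD} starting from $E_0$ exists for all times. It converges as in \eqref{alg} to a smooth local minimizer $F_\infty$ with $P(F_\infty)=P(F)$. If $F$ is strictly stable, then $F_\infty$ is a translate of $F$ and \eqref{exp} holds.
\end{theorem}

\begin{proof}
\noindent{\bf Step 1.} {\it (A Poincar\'e inequality)} We claim that for smooth $E=F_\psi$ with $\|\psi\|_{C^1}$ small,
\beq\label{poinc}
\min_{\lambda\in\R}\|H_E-\lambda\|_{L^2(\pa E)}\leq C\|D_\tau H_E\|_{L^2(\pa E)} .
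\eeq
For strictly stable sets such an inequality appears in \cite{AFJM}. The claim is clear if $\pa F$ is connected. Otherwise, take a locally constant, nowhere vanishing function $\vphi$ on $\pa F$ with zero average. Minimality gives $0\leq\langle L_F\vphi,\vphi\rangle=-\int_{\pa F}|B_F|^2\vphi^2$. So on each component of $\pa F$ the normal is a constant vector $z$. On the corresponding component $\Gamma$ of $\pa E$ we have $\int_\Gamma H_E\,\nu_E\cdot z=0$ and $\nu_E\cdot z\geq\frac12$. Thus the average of $H_E$ on $\Gamma$ is controlled by its $L^2$ oscillation, and \eqref{poinc} holds with $\lambda=0$.

\vspace{5pt}
\noindent{\bf Step 2.} {\it (Global existence)} Fix a small $\eps>0$. Let $\bar t$ be the largest time such that the solution exists, with $\|\psi(t)\|_{C^{1,\alpha}}<\eps$, on $[0,\bar t)$. By Theorem~\ref{th:LSS}, $\bar t\geq T$ if $\de_0$ is small. Moreover the solution exists on $I:=[T,\bar t+T)$, where $\|\psi(t)\|_{C^{4,\alpha}}\leq C\eps$. On $I$ the function $\cG(t):=P(E_t)-P(F)$ is nonnegative. By \eqref{first}, Proposition~\ref{prop:LS} and \eqref{poinc},
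\[
\cG'=-\|D_\tau H_t\|^2_{L^2(\pa E_t)},\qquad \cG^{1-\theta}\leq C\|D_\tau H_t\|_{L^2(\pa E_t)} .
\]
For $\vphi\in C^1(\T^N)$ we have $\frac d{dt}\int_{E_t}\vphi=-\int_{\pa E_t}D_\tau\vphi\cdot D_\tau H_t$. As in \eqref{length}, it follows that
\beq\label{lengthSD}
\Big|\int(\chi_{E_t}-\chi_{E_s})\vphi\Big|\leq C\|D\vphi\|_{L^\infty}\,\cG(s)^\theta\qquad\text{for }s\leq t\text{ in }I.
\eeq
With $\vphi=\vt_F$ and $s=T$ this gives $\|\psi(t)\|_{L^2}^2\leq C\de_0^\theta$ on $I$. By interpolation, $\|\psi(t)\|_{C^{1,\alpha}}<\eps$ on $I$ if $\de_0$ is small. Hence $\bar t=\infty$.

\vspace{5pt}
\noindent{\bf Step 3.} {\it (Convergence)} By interior Schauder estimates, $\psi(t)$ is bounded in every $C^j$ for $t\geq2T$. By \eqref{lengthSD}, $E_t$ converges smoothly to a set $F_\infty$, which is critical by \eqref{poinc}. The properties of $F_\infty$ and the decay of $\cG$ follow as in Step 4 of the proof of Theorem~\ref{main1}. Finally, \eqref{lengthSD} with $\vphi=\vt_{F_\infty}$ gives $\|\psi_t\|^2_{L^2(\pa F_\infty)}\leq C\cG(t)^\theta$. Interpolation yields $\|\psi_t\|_{C^j}\leq C_j\cG(t)^{\theta/4}$.
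\end{proof}

\section{Proofs of technical lemmas}\label{sec:tech}

\subsection{Interfaces with small excess}\label{sub:static}

In this subsection $S$ is of class $C^4$, and the constants depend on its $C^4$ bounds. Given an interface $(E,\mu)$, we define the nonnegative measure
\[
\ee:=(1-\xi\cdot\nu)\,\Ha\res\pa^*E+\mu',\qquad\text{so that}\qquad e:=e(E,\mu(\T^N)|S)=\ee(\T^N)+b .
\]
We assume that $e$ is small. We may also assume $e>0$, since otherwise there is nothing to prove. Note that
\beq\label{basic}
c\,\vt^2\mu\leq\big(1-(\xi\cdot\nu)^2\big)\mu\leq2\ee\leq4\mu,\qquad |\nu\cdot D\xi\,\nu|\leq C\big(|\vt|+1-(\xi\cdot\nu)^2\big).
\eeq
The last inequality holds because $D\xi=\beta''(d)\,n\otimes n+\beta'(d)D^2d$ and $D^2d\,n=0$. Throughout we set
\[
p:=\frac{2N}{N-1},\qquad \kappa_0:=\frac1{(N-1)(N+2)},
\]
so that $H^1(\T^N)\subset L^p(\T^N)$. If $f\in H^1$ is bounded, mollification shows that $\int_E\Div(fX)=\int_{\pa^*E}fX\cdot\nu$, where $f$ is the precise representative.

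For smooth $X$, the field $\xi\Div X-DX\xi-X\Delta\vt+D\xi X$ is divergence free. Integrating its normal component over $\pa^*E$, and using that $D\xi$ is symmetric, we obtain
\beq\label{identity}
\de\mu(X)=\int_{\pa^*E}\Big[\big(X\Delta\vt-D(X\cdot\xi)\big)\cdot\nu+\xi\cdot DX\xi\Big]+Q(X),
\eeq
where
\beq\label{Q}
Q(X):=\int\Div X\,d\ee-\int_{\pa^*E}(\nu-\xi)\cdot DX(\nu-\xi)-\int\nu\cdot DX\nu\,d\mu' .
\eeq
By approximation this holds for all $X\in C^1$, and $|Q(X)|\leq Ce\|DX\|_{L^\infty}$. Computations of this kind are at the basis of \cite{FH,FHLS}.

\begin{lemma}[Lipschitz approximation]\label{lm:lip}
There is a function $h$ on $\pa S$, with $|h|\leq r_0/4$ and Lipschitz constant at most $C$, such that
\[
\|h\|_{H^1(\pa S)}^2+\mu(\T^N\setminus\pa S_h)\leq Ce,\qquad |E\Delta S_h|\leq Ce^{\frac N{N-1}} .
\]
\end{lemma}

\begin{proof}
We identify $U$ with $\pa S\times(-r_0,r_0)$ and let $\bar\ee:=\pi_\#(\ee\res U)$. We use the slicing theory of $BV$ functions \cite[Section 3.11]{AFP}. For a.e.\ $y\in\pa S$, the slice $E_y$ is a finite union of intervals. Its jump points are the points of $\pa^*E$ on the fiber over $y$, and the direction of each jump is given by the sign of $n\cdot\nu$. Let $N^\pm(y)$ be the number of these points with $\pm n\cdot\nu>0$. Then $N^+\leq N^-+1$. Since $1-\xi\cdot\nu\geq1$ where $n\cdot\nu<0$, the area formula gives $\int_AN^-\leq C\bar\ee(A)$ for every Borel set $A\subset\pa S$. Therefore
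\beq\label{cyl}
\Ha(\pa^*E\cap\pi^{-1}A)\leq\bar\ee(A)+C\int_AN^+\leq C\big(\bar\ee(A)+\Ha(A)\big).
\eeq

Set $h_0(y):=\int_{-r_0}^{r_0}\rho(y,s)\,ds$. Then $\|h_0\|_{L^2}^2\leq Cb$. Also $h_0\in BV(\pa S)$, and $|D_\tau h_0|(A)$ is bounded by a constant times the left-hand side of \eqref{cyl}. Let $\Gamma$ be the set of Lebesgue points $y$ of $h_0$ at which the slicing properties hold, $N^-(y)=0$, $|h_0(y)|\leq r_0/4$, and the maximal function of $\bar\ee$ is at most $1$. By the Chebyshev and maximal inequalities, $\Ha(\pa S\setminus\Gamma)\leq Ce$. The maximal function of $|D_\tau h_0|$ is bounded by $C$ on $\Gamma$. Hence $h_0|_\Gamma$ is Lipschitz \cite[Theorem 5.34]{AFP}. Let $h$ be a Lipschitz extension with $|h|\leq r_0/4$.

For $y\in\Gamma$ we have $E_y=(-r_0,h(y))$, so $\pa^*E$ and $\pa S_h$ agree over $\Gamma$. Moreover $\mu=\ee$ outside $U$. Thus \eqref{cyl} gives $\Ha(\pa^*E\Delta\pa S_h)\leq Ce$, and this bounds $\mu(\T^N\setminus\pa S_h)$. It also gives $P(E\Delta S_h)\leq Ce$. The tangent planes of $\pa^*E$ and $\pa S_h$ agree a.e.\ on their intersection, so by \eqref{basic}
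\[
\|h\|^2_{H^1(\pa S)}\leq C\int_{\pa S_h}\big(1-(\xi\cdot\nu_{S_h})^2\big)\leq Ce .
\]
In particular $|E\Delta S_h|\leq C\sqrt e\leq\frac12$, and the isoperimetric inequality in $\T^N$ concludes the proof.
\end{proof}

In the next two lemmas we assume that
\beq\label{split}
(E,\mu)\text{ has a curvature }f_1+f_2,\qquad f_1,f_2\in H^1,\qquad \|f_1\|_{L^\infty}+\|f_2\|_{H^1}\leq L .
\eeq
The constants, and the required smallness of $e$, may depend on $L$. Lower density bounds can fail under \eqref{split}, but only on a set of small area and small capacity.

\begin{lemma}[Points of low density]\label{lm:thin}
Assume \eqref{split} and let $r:=e^{1/(N+2)}$. There are at most countably many balls $B_{r_i}(x_i)$, with $r_i\leq r$ and
\beq\label{thinsum}
\sum_i\big(r_i^{N-2}+\mu(B_{r_i}(x_i))\big)\leq Ce^{\kappa_0}\|f_2\|_{H^1}^2,
\eeq
such that $\mu$-a.e.\ point $x$ outside their union satisfies, with $c_1=c_1(N)>0$,
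\beq\label{thick}
\mu(B_s(x))\geq c_1s^{N-1}\qquad\text{for all }s\leq r .
\eeq
Moreover,
\beq\label{height}
\int|\vt|\,d\ee\leq Ce^{\kappa_0}\big(e+\|f_2\|_{H^1}^2\big).
\eeq
\end{lemma}

\begin{proof}
Let $\phi$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $2c_0:=\int_{\R^{N-1}}\phi(|y|)\,dy$ and $c_1:=10^{1-N}c_0/2$. Given $x$, set
\[
\Theta(s):=s^{1-N}\int\phi(|y-x|/s)\,d\mu(y),\qquad \omega(s):=s^{1-N}\int_{B_s(x)}\big(|f_2|+s|Df_2|\big).
\]
For $\mu$-a.e.\ $x$ we have $\Theta(0^+)\geq2c_0$. Testing \eqref{GT} with $X_s(y):=\phi(|y-x|/s)(y-x)$, and using $\phi'\leq0$, we get
\beq\label{mono}
\Theta'(s)\geq-s^{-N}\de\mu(X_s)\geq-L\Theta(s)-C\omega(s)/s .
\eeq

Suppose that $\Theta(0^+)\geq2c_0$ and that \eqref{thick} fails for some $s_1\leq r$. Then $\Theta<c_0/2$ on $[s_1/10,s_1]$. Let $s_0$ be the largest radius below $s_1$ with $\Theta(s_0)=c_0$, so that $\Theta\leq c_0$ on $[s_0,s_1]$. Since $r$ is small, we may assume $Lr\leq\frac14$. Integrating \eqref{mono} then gives $\int_{s_0}^{s_1/10}\omega(s)\,ds/s\geq c$. Hence there is $s\in(s_0,s_1/10)$ with $\omega(s)\geq cs^{1/(2N)}$. By H\"older's inequality, either $\int_{B_s(x)}|f_2|^p\geq cs^{N-2-1/(N-1)}$ or $\int_{B_s(x)}|Df_2|^2\geq cs^{N-4+1/N}$. In both cases
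\[
s^{N-2}\leq Cr^{\frac1{N-1}}\int_{B_s(x)}\big(|f_2|^p+|Df_2|^2\big).
\]
In addition, $\mu(B_{5s}(x))\leq(10s)^{N-1}\Theta(10s)\leq Cs^{N-2}$. By Vitali's lemma we select disjoint balls $B_s(x)$ whose fivefold enlargements cover all such points $x$. These enlargements satisfy \eqref{thinsum}, because $\int(|f_2|^p+|Df_2|^2)\leq C\|f_2\|^2_{H^1}$.

If $x$ satisfies \eqref{thick} and $|d(x)|\geq2r$, then $cr^{N+1}\leq\int\vt^2d\mu\leq Ce=Cr^{N+2}$. This is impossible for small $e$. So $|\vt|\leq2r$ $\mu$-a.e.\ outside the balls, and \eqref{height} follows from \eqref{thinsum} and $\ee\leq2\mu$.
\end{proof}

We say that $\zeta\in H^1(\T^N)$ is \emph{adapted to $E$} if $\zeta\leq0$ a.e.\ in $E$ and $\zeta\geq0$ a.e.\ in $E^c$. In this case $\chi_E\zeta_+=0$ and $\chi_E\zeta_-=\zeta_-$, and the same identities hold for the gradients of $\zeta_\pm$. Therefore
\beq\label{zerotrace}
\int_E\Div(a\zeta_\pm X)=0\qquad\text{for all Lipschitz $a$ and $X$.}
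\eeq

\begin{lemma}[A level set function]\label{lm:level}
Assume \eqref{split}. There is a function $\zeta$, adapted to $E$, such that
\[
\|\zeta-\vt\|_{H^1}^2\leq Ce+Ce^{\kappa_0}\|f_2\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
Let $h$ be as in Lemma~\ref{lm:lip}. Set $\zeta_0:=\beta(d-h\circ\pi)$ in $U$ and $\zeta_0:=\vt$ elsewhere. This function is Lipschitz, negative inside $S_h$ and positive outside, and $\|\zeta_0-\vt\|_{H^1}^2\leq Ce$. We cut it off near $\pa^*E\setminus\pa S_h$.

Let $x\notin\pa S_h$ satisfy \eqref{thick}, and let $s(x)$ be its distance from $\pa S_h$. Then
\[
c_1\min\{s(x),r\}^{N-1}\leq\mu(\T^N\setminus\pa S_h)\leq Cr^{N+2},
\]
so that $s(x)<r$. By Vitali's lemma, such points are covered by balls $B_{5s_j}(y_j)$, where $s_j=s(y_j)$ and the balls $B_{s_j}(y_j)$ are disjoint. The latter do not meet $\pa S_h$, so $\sum_js_j^{N-1}\leq Ce$.

Enumerate together the balls $B_{5s_j}(y_j)$ and the balls $B_{r_i}(x_i)$ of Lemma~\ref{lm:thin}. Let $\phi_l$ be a standard cut-off function, equal to $1$ on the $l$-th ball and supported in its double. For the first family $\|\zeta_0\phi_l\|_{H^1}^2\leq Cs_j^N$, since $|\zeta_0|\leq Cs_j$ on $B_{10s_j}(y_j)$. For the second family $\|\zeta_0\phi_l\|^2_{H^1}\leq Cr_i^{N-2}$. Hence the Lipschitz functions $z_l:=\max_{l'\leq l}|\zeta_0|\phi_{l'}$ converge, monotonically and weakly in $H^1$, to a function $z\leq|\zeta_0|$ with
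\[
\|z\|^2_{H^1}\leq\sum_l\|\zeta_0\phi_l\|^2_{H^1}\leq Ce+Ce^{\kappa_0}\|f_2\|^2_{H^1}.
\]
Moreover $|\zeta_0|-z_l\to0$, boundedly and $\Ha$-a.e.\ on $\pa^*E$. So the jump part of the derivative of $(1-2\chi_E)(|\zeta_0|-z_l)$ tends to zero. It follows that $\zeta:=(1-2\chi_E)(|\zeta_0|-z)$ belongs to $H^1$, with $D\zeta=(1-2\chi_E)D(|\zeta_0|-z)$. This function is adapted to $E$. Outside $E\Delta S_h$, the factor $1-2\chi_E$ is the sign of $\zeta_0$. Therefore $\|\zeta-\zeta_0\|_{H^1}^2\leq C|E\Delta S_h|+2\|z\|_{H^1}^2$.
\end{proof}

\subsection{The relative energy inequality}

\begin{proof}[Proof of Proposition~\ref{prop:rel}]
We mostly omit the index $t$. We denote by $w_S$ and $V$ the potential and the velocity of the regular solution.

\vspace{5pt}
\noindent{\bf Step 1.} {\it (The relative energy)} For a constant $K$, let
\[
W:=\Delta\vt+4\gamma\beta'(d)\,v_S\circ\pi-K\vt .
\]
Then $W=w_S$ on $\pa S$, $W\in C^8$, and $\pa_tW$ is Lipschitz. Since $v_S\in C^{1,1}$, we can write
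\beq\label{Wa}
W=\Delta\vt+4\gamma v_S+a\vt
\eeq
with $a$ Lipschitz. We fix $K$ so large that $a\leq-1$. Define
\[
\cR(t):=J(E_t,m_t)-J(S_t)-\int\rho W=\Big(m_t-\int_{E_t}\Delta\vt\Big)-\int a\rho\vt+\gamma\|D(v_{E_t}-v_{S_t})\|_{L^2}^2 .
\]
By Lemma~\ref{lm:excess}(i), $e(t)\leq\cR(t)\leq Ce(t)$, where $e(t):=e(E_t,m_t|S_t)$. The function $\cR$ is the sum of a nonincreasing function and an absolutely continuous one. Hence $\cR(t)-\cR(s)\leq\int_s^t\cR'$ for all $s\leq t$. By Gronwall's lemma, it suffices to prove that
\beq\label{goal}
\cR'(t)+c\min\{\cD(E_t,m_t|S_t),1\}\leq Ce(t)\qquad\text{for a.e. }t .
\eeq
Since $\frac d{dt}J(S_t)=\int_{\pa S}WV$, inequality \eqref{EDI} gives, for a.e.\ $t$,
\beq\label{Rprime}
\cR'\leq-\frac12\|\pa_t\chi_{E_t}\|^2_{H^{-1}}-\langle\pa_t\chi_{E_t},W\rangle-\frac12\sigma(E_t,m_t)^2-\int\rho\,\pa_tW .
\eeq

\vspace{5pt}
\noindent{\bf Step 2.} {\it (Reduction to a static inequality)} By Schauder estimates, $(w_S-W)/\vt$ is of class $C^5$ up to the boundary on each side of $\pa S$. Let $a^+,a^-\in C^5(\T^N)$ be extensions of it from $S^c$ and from $S$, respectively. Set
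\[
w^\pm:=W+a^\pm\vt,\qquad X:=Dw^+-Dw^- .
\]
Then $w^+=w_S$ in $S^c$ and $w^-=w_S$ in $S$. Consequently
\beq\label{wpm}
|\Delta w^+|\leq C\vt_-,\qquad|\Delta w^-|\leq C\vt_+,\qquad X=V\nu_S\ \text{ and }\ \Div X=0\ \text{ on }\pa S .
\eeq
For $\zeta\in H^1$ we define $Z_\zeta:=W+a^+\zeta_+-a^-\zeta_-$. Note that $Z_\vt=w_S$.

Let $t>0$ be a time at which $s\mapsto\chi_{E_s}$ is differentiable in $H^{-1}$ and \eqref{Rprime} holds. Let $\zeta$ be adapted to $E_t$, and let $g\geq0$ be Lipschitz. At $s=t$, the function $s\mapsto\int_{E_s}g\zeta_+$ has a minimum and $s\mapsto\int_{E_s}g\zeta_-$ has a maximum. Hence $\langle\pa_t\chi_{E_t},g\zeta_\pm\rangle=0$, and by linearity this holds for $g$ of any sign. We may therefore replace $W$ by $Z_\zeta$ in the pairing in \eqref{Rprime}. Young's inequality gives
\beq\label{Rprime2}
\cR'\leq\frac12\|DZ_\zeta\|_{L^2}^2-\frac12\sigma(E_t,m_t)^2-\int\rho\,\pa_tW\qquad\text{for every $\zeta$ adapted to $E_t$.}
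\eeq
The choice $\zeta=0$ yields $\cR'\leq C-\frac12\sigma^2$. This proves \eqref{goal} if $\sigma\geq M$, for a large constant $M$ which we now fix. It also proves \eqref{goal} if $e(t)\geq e_0$, for any fixed $e_0>0$. For the remaining times we use the following.

\vspace{3pt}
\noindent\emph{Claim. There is $e_0>0$ with the following property. Let $(E,\mu)$ be an interface with excess $e<e_0$ and with a curvature $w-4\gamma v_E$, where $\|Dw\|_{L^2}<M$. Then there exist $\zeta$ adapted to $E$, with $\|\zeta\|_{H^1}\leq C$, and a curvature $\Delta\vt+u$ of $(E,\mu)$, such that}
\beq\label{claim}
\frac12\|DZ_\zeta\|^2_{L^2}-\frac12\|Dw\|_{L^2}^2-\int\rho\,\pa_tW+c\|u\|_{H^1}^2\leq Ce .
\eeq

We apply the claim to a sequence $(E_j,\mu_j)$ which approximates $(E_t,m_t)$ and for which $\|Dw_j\|_{L^2}\to\sigma(E_t,m_t)$. Along a subsequence, the functions $\zeta_j$ converge a.e.\ and weakly in $H^1$. Their limit $\zeta$ is adapted to $E_t$, and $Z_{\zeta_j}\to Z_\zeta$ weakly in $H^1$. Passing to the limit in \eqref{claim}, and using \eqref{Rprime2}, we get \eqref{goal}. It remains to prove the claim.

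\vspace{5pt}
\noindent{\bf Step 3.} {\it (Choice of $\zeta$)} Set
\[
\Xi:=\chi_{E^c}Dw^++\chi_EDw^-=Dw^+-\chi_EX,\qquad \cA:=\|Dw-\Xi\|^2_{L^2}\leq C .
\]
For small $e_0$ we have $\int_E\Div\xi\geq P(S)/2$ and $\mu(\T^N)\leq C$. Testing \eqref{GT} with $\xi$, we see that the average of $w$ is bounded. Let $w_1$ solve $\Delta w_1=\Div\Xi$ and have the same average as $w$, and let $w_2:=w-w_1$. Since $\Xi$ is bounded, $w_1$ is bounded in $W^{1,q}$ for every $q<\infty$. Thus
\[
\|w_1\|_{L^\infty}\leq C,\qquad\|w_2\|^2_{H^1}\leq C\cA .
\]
So \eqref{split} holds with $f_1=w_1-4\gamma v_E$ and $f_2=w_2$. Let $\zeta$ be given by Lemma~\ref{lm:level}, and write $Z:=Z_\zeta$ and $\eta:=\zeta-\vt$. Then
\beq\label{eta}
\|\eta\|^2_{H^1}\leq Ce+Ce^{\kappa_0}\cA,\qquad\int|\rho\vt w|\leq Ce+C\sqrt{e\cA}.
\eeq

\vspace{5pt}
\noindent{\bf Step 4.} {\it (The Dirichlet integrals)} Since $\zeta$ is adapted to $E$,
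\beq\label{ZXi}
DZ-\Xi=\chi_{E^c}D(a^+\eta)+\chi_ED(a^-\eta).
\eeq
The two terms on the right can be written as
\begin{align*}
\chi_{E^c}D(a^+\eta)&=D\big(a^+(\zeta_+-\vt_+)\big)+\rho\,D(w^+-W),\\
\chi_{E}D(a^-\eta)&=-D\big(a^-(\zeta_--\vt_-)\big)-\rho\,D(w^--W).
\end{align*}
We multiply the first line by $Dw^+$ and the second by $Dw^-$, and integrate by parts. By \eqref{wpm}, $|\Delta w^\pm(\zeta_\pm-\vt_\pm)|\leq C\vt_\mp\zeta_\pm\leq C\eta^2$. Therefore
\[
\int\Xi\cdot(DZ-\Xi)=\int\rho\big(|Dw^+|^2-|Dw^-|^2-X\cdot DW\big)+O(\|\eta\|^2_{L^2}).
\]
On the other hand, $\|\Xi\|_{L^2}^2=\|Dw_S\|_{L^2}^2-\int\rho(|Dw^+|^2-|Dw^-|^2)$. Together with \eqref{ZXi}, this gives
\[
\frac12\|DZ\|^2_{L^2}+\frac12\|\Xi\|^2_{L^2}=\|Dw_S\|_{L^2}^2-\int\rho\,X\cdot DW+O(\|\eta\|_{H^1}^2).
\]
Next, we have $-\frac12\|Dw\|^2_{L^2}=-\frac12\cA+\frac12\|\Xi\|_{L^2}^2-\int Dw\cdot\Xi$, and
\[
-\int Dw\cdot\Xi=\int_E\Div(wX)+\int_{E^c}w\Delta w^++\int_Ew\Delta w^- .
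\]
By \eqref{wpm}, the last two integrals are bounded by $C\int|\rho\vt w|$. We combine these identities and use \eqref{eta}. For small $e_0$ we arrive at
\beq\label{dirichlet}
\frac12\|DZ\|^2_{L^2}-\frac12\|Dw\|^2_{L^2}+\frac14\cA\leq\|Dw_S\|^2_{L^2}+\int_E\Div(wX)-\int\rho\,X\cdot DW+Ce .
\eeq

\vspace{5pt}
\noindent{\bf Step 5.} {\it (The first variation)} By \eqref{GT}, $\int_E\Div(wX)=\de\mu(X)+4\gamma\int_E\Div(v_EX)$. We expand both terms around $S$. Set
\[
g:=X\cdot\xi,\qquad Y:=X\Delta\vt-Dg+(\xi\cdot DX\xi)\,\xi .
\]
In $U$ we have $\xi\cdot DX\xi=\beta'\pa_ng-\beta''g$, where $\beta$ and its derivatives are evaluated at $d$. Hence
\[
Y=X\Delta\vt-(Dg-\pa_ng\,n)-(1-\beta'^2)\pa_ng\,n-\beta'\beta''g\,n .
\]
On $\pa S$ we have $g=V$, $\Div X=0$ and $\pa_n\Delta\vt=\beta'''(0)-|B_S|^2$. It follows that $Y\cdot\nu_S=H_SV$ and $\Div Y=-\Delta_\tau V-|B_S|^2V$ on $\pa S$. By \eqref{identity},
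\[
\de\mu(X)=\int_E\Div Y+O(e)=\int_{\pa S}H_SV+\int\rho\Div Y+O(e).
\]

For the nonlocal term, let $v:=v_E-v_S$. Then
\[
\int_E\Div(v_EX)=\int_{\pa S}v_SV+\int\rho\Div(v_SX)+\int_{\pa S}vV+\int\rho\Div(vX).
\]
By \eqref{first} and the symmetry of $G$, $\int_{\pa S}vV=\int\rho\,\pa_tv_S$. The last integral is $O(e)$. Indeed, $\int\rho v\Div X=O(e)$ by Lemma~\ref{lm:excess}(i). The same lemma bounds $\int\rho X\cdot Dv$, because $\rho=-\frac12\Delta v+\int\rho$ and
\[
-\int\Delta v\;X\cdot Dv=\int\Big(Dv\cdot DX\,Dv-\frac12|Dv|^2\Div X\Big).
\]

Since $\int_{\pa S}w_SV=-\|Dw_S\|_{L^2}^2$, we have shown that
\[
\|Dw_S\|^2_{L^2}+\int_E\Div(wX)=\int\rho q+O(e),\qquad q:=\Div Y+4\gamma\Div(v_SX)+4\gamma\pa_tv_S .
\]
The function $q$ is Lipschitz, and $q=L_SV$ on $\pa S$. By \eqref{second}, also $\pa_tW+X\cdot DW=L_SV$ on $\pa S$. Hence $|q-\pa_tW-X\cdot DW|\leq C|\vt|$, and \eqref{dirichlet} becomes
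\beq\label{almost}
\frac12\|DZ\|^2_{L^2}-\frac12\|Dw\|^2_{L^2}-\int\rho\,\pa_tW+\frac14\cA\leq Ce .
\eeq

\vspace{5pt}
\noindent{\bf Step 6.} {\it (The curvature)} Let $u:=w-Z-4\gamma v-a\eta$. By \eqref{Wa},
\[
\Delta\vt+u=(w-4\gamma v_E)-(Z-W)-a\zeta .
\]
By \eqref{zerotrace}, this is a curvature of $(E,\mu)$. From \eqref{ZXi}, \eqref{eta} and Lemma~\ref{lm:excess}(i) we get $\|Du\|_{L^2}^2\leq C(\cA+e)$. Testing \eqref{GT} with $\xi$ and using \eqref{basic}, we find
\[
\int_E\Div(u\xi)=\int\Delta\vt\,d\ee-\int\nu\cdot D\xi\,\nu\,d\mu=O(\sqrt e).
\]
As in Step 3, this bounds the average of $u$ by $C(\|Du\|_{L^2}+\sqrt e)$. So $\|u\|_{H^1}^2\leq C(\cA+e)$, and \eqref{claim} follows from \eqref{almost}.
\end{proof}

\subsection{The improvement of the excess}

The first variation does not see orientations. Thus the usual Caccioppoli inequality does not control extra sheets lying parallel to $\pa S$. For these we use the following variant of the strong constancy lemma of \cite{All86}.

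\begin{lemma}\label{lm:const}
Let $\lambda\geq0$ be a finite measure on $\R^{N-1}$, concentrated on a set of Lebesgue measure at most $\ell^{N-1}$. Suppose that
\[
\Big|\int D\vphi\,d\lambda\Big|\leq\alpha_1\|D\vphi\|_{L^\infty}+\alpha_0\|\vphi\|_{L^\infty}\qquad\text{for all }\vphi\in C^1_c(\R^{N-1}).
\]
Then $\lambda(\R^{N-1})\leq C(N)(\alpha_1+\ell\alpha_0)$.
\end{lemma}

\begin{proof}
By scaling we may assume $\ell^{N-1}=|B_1|/2$. By the Hahn-Banach and Riesz theorems, $\pa_i\lambda=\sum_j\pa_jA_{ij}+A_i$ for suitable measures $A_{ij}$ and $A_i$. The sum $\bar A$ of their total variations has mass at most $C(\alpha_1+\alpha_0)$.

Let $\omega\in C_c^\infty(B_3)$ be radial and nonnegative, with $\int\omega=1$ and $\omega\geq c$ on $B_2$. If $\Phi_0$ is the fundamental solution of $-\Delta$, then $\Phi:=\Phi_0-\Phi_0*\omega$ is supported in $B_3$. Denoting mollifications by a superscript $\eps$, we have
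\[
\lambda^\eps-\omega*\lambda^\eps=-\sum_{i,j}\pa_i\pa_j\Phi*A^\eps_{ij}-\sum_i\pa_i\Phi*A_i^\eps .
\]
The weak $L^1$ estimate of Calder\'on and Zygmund, together with $D\Phi\in L^1$, gives
\[
s\,\big|\{x\in B_1:|\lambda^\eps-\omega*\lambda^\eps|>s\}\big|\leq C\bar A(B_5)\qquad\text{for all }s>0 .
\]
As $\eps\to0$, $\lambda^\eps$ converges a.e.\ to the density of the absolutely continuous part of $\lambda$. This density vanishes on at least half of $B_1$. Meanwhile $\omega*\lambda^\eps\to\omega*\lambda\geq c\lambda(B_1)$ on $B_1$. Choosing $s=c\lambda(B_1)/2$, we get $\lambda(B_1)\leq C\bar A(B_5)$. The same holds for every ball of radius one, and we sum over a covering with bounded overlap.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{lm:cacc}
In the setting of Subsection~\ref{sub:static}, let $\Delta\vt+u$ be a curvature of $(E,\mu)$. Suppose that $e+\|u\|_{H^1}^2\leq\de$, with $\de$ small. Then
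\begin{align}
\Big|\int_E\Div(uX)\Big|&\leq C\sqrt\de\,\|X\cdot\nu\|_{L^2(\pa^*E)}+C\de^{1+\kappa_0}\|X\|_{C^1}\qquad\text{for all }X\in C^1,\label{trunc}\\
\int\vt^2\,d\mu&\leq C\big(b+\de^{1+\kappa_0}\big),\label{L2height}\\
e&\leq C\Big(\Big|\int_E\Div(u\vt\xi)\Big|+b+\de^{1+\kappa_0}\Big).\label{cacc}
\end{align}
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} {\it (Truncation and height)} Let $u_1$ be the truncation of $u$ at the levels $\pm1$, and let $u_2:=u-u_1$. Then
\[
\int_{\pa^*E}u_1^2\leq e+\int_E\Div(u_1^2\xi)\leq C\de,\qquad
\|u_2\|_{W^{1,1}}\leq C\|u\|_{H^1}|\{|u|>1\}|^{\frac12}\leq C\de^{\frac12+\frac p4}.
\]
Since $\frac12+\frac p4\geq1+\kappa_0$, this proves \eqref{trunc}. Lemma~\ref{lm:thin}, with $f_1=\Delta\vt$ and $f_2=u$, gives $\int|\vt|\,d\ee\leq C\de^{1+\kappa_0}$. Then \eqref{L2height} follows from the identity $\int\vt^2d\mu=\int\vt^2d\ee+\int\rho\Div(\vt^2\xi)$.

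\vspace{5pt}
\noindent{\bf Step 2.} {\it (Normal variations)} Testing \eqref{GT} with $\vt\xi$ gives
\[
\int\big(|\xi|^2-(\xi\cdot\nu)^2\big)\,d\mu=\int_E\Div(u\vt\xi)-\int\vt\Delta\vt\,d\ee+\int\vt\,\nu\cdot D\xi\,\nu\,d\mu .
\]
By \eqref{basic}, Step 1, and the bound $1-|\xi|^2\leq C\vt^2$, we deduce
\beq\label{T}
\cT:=\int\big(1-(\xi\cdot\nu)^2\big)\,d\mu\leq\Big|\int_E\Div(u\vt\xi)\Big|+C\big(b+\de^{1+\kappa_0}\big).
\eeq

\vspace{5pt}
\noindent{\bf Step 3.} {\it (Tangential variations)} Write $\ee=\ee_1+\ee_2$, where
\[
\ee_1:=(1-\xi\cdot\nu)\,\Ha\res\big(\pa^*E\cap\{\xi\cdot\nu>0\}\big).
\]
Both $\ee_1(\T^N)$ and $\ee(\{\xi=0\})$ are at most $\cT$. It remains to bound $\ee_2$ on the support of $\xi$. The measure $\ee_2$ is rectifiable, with multiplicity at least $1$. Hence it is concentrated on a set of $\Ha$-measure at most $\de$.

Let $y=(y^1,\dots,y^{N-1})$ be a chart of $\pa S$ composed with $\pi$. Let $\omega$ be a cut-off function supported in the part of $U$ where $y$ is defined. By a partition of unity, it suffices to bound the mass of $\lambda:=y_\#(\omega\ee_2)$. This measure is concentrated on a set of Lebesgue measure at most $C\de$.

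Let $\mathbf t_i$ be the vector fields defined by $\mathbf t_i\cdot n=0$ and $\mathbf t_i\cdot Dy^j=\de_{ij}$. Given $\vphi\in C_c^1(\R^{N-1})$, take $X:=\omega\,\vphi(y)\,\mathbf t_i$. Then $X\cdot\xi=0$ and $\xi\cdot DX\xi=0$. So \eqref{identity} gives $Q(X)=\int_E\Div(uX)$. Since $\mathbf t_i$ and $Dy^j$ are orthogonal to $n$,
\[
(\mathbf t_i\cdot\nu)^2+(Dy^j\cdot\nu)^2\leq C\big(1-(\xi\cdot\nu)^2\big).
\]
By \eqref{trunc} and \eqref{basic}, $|Q(X)|\leq C\de\|\vphi\|_{L^\infty}+C\de^{1+\kappa_0}\|D\vphi\|_{L^\infty}$. On the other hand, \eqref{Q} gives
\[
Q(X)=\int\omega\,\pa_i\vphi(y)\,d\ee-\sum_j\int\omega\,\pa_j\vphi(y)\,(\mathbf t_i\cdot\nu)(Dy^j\cdot\nu)\,d\mu+O(e\|\vphi\|_{L^\infty}).
\]
Therefore
\[
\Big|\int\pa_i\vphi\,d\lambda\Big|\leq C\big(\cT+\de^{1+\kappa_0}\big)\|D\vphi\|_{L^\infty}+C\de\|\vphi\|_{L^\infty}.
\]
Lemma~\ref{lm:const}, with $\ell=C\de^{1/(N-1)}$, yields $\lambda(\R^{N-1})\leq C(\cT+\de^{1+\kappa_0})$. Together with \eqref{T}, this proves \eqref{cacc}.
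\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:improve}]
Let $S:=F_\vphi$. For small $\eps_2$, its $C^{10}$ bounds are uniform. The excess is continuous in $(E,m)$, uniformly with respect to the reference sets considered here. So, after doubling $\de$ and decreasing $\kappa$, we may assume that $m=\mu(\T^N)$ for an interface $(E,\mu)$ with a curvature $\Delta\vt+u$, where $e+\|u\|^2_{H^1}\leq\de$.

\vspace{5pt}
\noindent{\bf Step 1.} {\it (The new reference set)} Let $h$ be given by Lemma~\ref{lm:lip}. For $\Lambda\geq1$, let $\psi$ be the $L^2(\pa S)$ projection of $h$ onto the eigenfunctions of $-\Delta_\tau$ with eigenvalue at most $\Lambda^2$. Elliptic estimates, applied to the functions $\Delta_\tau^i\psi$, give $\|\psi\|_{C^8}\leq C\Lambda^{K}\|h\|_{L^2}$ for some $K=K(N)\geq1$. We choose
\[
\eps:=\frac{\kappa_0}{8k},\qquad\Lambda:=\de^{-\eps/K}.
\]
Then, with norms taken on $\pa S$,
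\beq\label{psi}
\|\psi\|_{L^2}\leq C\sqrt\de,\quad\ \|h-\psi\|_{L^2}\leq\frac{C\sqrt\de}\Lambda,\quad\ \|\psi\|_{C^8}\leq C\de^{\frac12-\eps},\quad\ \int_{\pa S}(h-\psi)\Delta_\tau\psi=0 .
\eeq
Let $S':=S_\psi$, and mark by a prime all quantities relative to $S'$. We have $\|\vt'-\vt\|_{C^3}\leq C\|\psi\|_{C^8}$. The curvature of $(E,\mu)$ can be written as $\Delta\vt'+u+g$, where
\[
g:=\Delta\vt-\Delta\vt',\qquad\|g\|_{C^1}\leq C\de^{\frac12-\eps}.
\]
By Lemma~\ref{lm:excess}(iii), Lemma~\ref{lm:cacc} applies to $S'$ with $\de':=C\de^{1-2\eps}$. Our choice of $\eps$ ensures that $(\de')^{1+\kappa_0}\leq C\de^{1+\kappa_0/2}\leq C\de\Lambda^{-2}$. Also
\[
b'\leq C|E\Delta S_h|+C\|h-\psi\|_{L^2}^2\leq C\de\Lambda^{-2}.
\]
Thus \eqref{L2height} and \eqref{cacc} give
\beq\label{eprime}
\int\vt'^2\,d\mu\leq C\de\Lambda^{-2},\qquad e'\leq C\Big|\int_E\Div\big((u+g)\vt'\xi'\big)\Big|+C\de\Lambda^{-2}.
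\eeq

\vspace{5pt}
\noindent{\bf Step 2.} {\it (The curvature term)} We use \eqref{trunc}, relative to $S$, and the first inequality in \eqref{eprime}. They give $|\int_E\Div(u\vt'\xi')|\leq C\de/\Lambda$.

For the other part, note that $\Div(g\vt'\xi')=g+O(\|g\|_{C^1}|\vt'|)$, and that this function has zero integral over $S'$. We replace $E$ by $S_h$ and then use normal coordinates around $\pa S$. The resulting errors are bounded by $C\|g\|_{C^1}(b'+|E\Delta S_h|+\|h\|_{L^2}^2+\|\psi\|^2_{L^2})$. Hence
\begin{align*}
\int_E\Div(g\vt'\xi')&=\int(\chi_{S_h}-\chi_{S'})g+O(\de^{\frac32-\eps})\\
&=\int_{\pa S}(h-\psi)\,g(y+\psi\nu_S)+O(\de^{\frac32-\eps}).
\end{align*}
At the point $y+\psi(y)\nu_S(y)$ we have $\Delta\vt=H_S(y)+O(|\psi(y)|)$, and
\[
\Delta\vt'=H_{S'}=H_S(y)-\Delta_\tau\psi(y)+O\big(|\psi(y)|+\|\psi\|_{C^2}^2\big).
\]
So $g(y+\psi\nu_S)=\Delta_\tau\psi+O(|\psi|+\de^{1-2\eps})$. The leading term does not contribute, by the last identity in \eqref{psi}. The remaining ones contribute at most $C\de/\Lambda$. We conclude that
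\[
e(E,m|S')\leq C\de/\Lambda=C\de^{1+\eps/K}.
\]

\vspace{5pt}
\noindent{\bf Step 3.} {\it (Smoothing)} By the implicit function theorem, $S'=F_{\vphi'}$ with $\|\vphi'-\vphi\|_{C^4}\leq C\de^{1/2-\eps}$. Let $\hat\vphi$ be a mollification of $\vphi'-\vphi$ on $\pa F$ at the scale $\de^{2\eps}$. Then
\[
\|\hat\vphi\|_k\leq C\de^{\frac12-2k\eps}=C\de^{\frac12-\frac{\kappa_0}4},\qquad\|\vphi'-\vphi-\hat\vphi\|_{C^3}\leq C\de^{\frac12+\eps}.
\]
Lemma~\ref{lm:excess}(iii) now gives $e(E,m|F_{\vphi+\hat\vphi})\leq C\de^{1+\eps/K}$. The proposition follows, with $\kappa:=\eps/(2K)$ and $\de_2$ small.
\end{proof}

\subsection{Existence results and the \L ojasiewicz-Simon inequality}

The three remaining proofs follow standard lines.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Fix a time step $\tau>0$ and let $E^\tau_0:=E_0$. For $t=i\tau+s$, with $i=0,1,\dots$ and $s\in(0,\tau]$, let $E^\tau_t$ minimize
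\[
J(E)+\frac1{2s}\|\chi_E-\chi_{E^\tau_{i\tau}}\|^2_{H^{-1}}
\]
among all sets with $|E|=|E_0|$. This is De Giorgi's interpolation of the minimizing movements scheme. Let $\chi^\tau$ be the piecewise affine interpolation of the functions $\chi_{E^\tau_{i\tau}}$. By \cite[Sections 3.1 and 3.2]{AGS}, $t\mapsto J(E_t^\tau)$ is nonincreasing, and for all multiples $t_1<t_2$ of $\tau$
\beq\label{discrete}
J(E^\tau_{t_2})+\frac12\int_{t_1}^{t_2}\big(\|\pa_t\chi^\tau\|_{H^{-1}}^2+g_\tau^2\big)\,dt\leq J(E^\tau_{t_1}).
\eeq
Here $g_\tau$ is a measurable function with $g_\tau(t)\geq s^{-1}\|\chi_{E_t^\tau}-\chi_{E^\tau_{i\tau}}\|_{H^{-1}}$. The Euler-Lagrange equation says that $E^\tau_t$, with $\mu'=0$, has a curvature $w-4\gamma v_{E_t^\tau}$, where $\Delta w=s^{-1}(\chi_{E^\tau_t}-\chi_{E^\tau_{i\tau}})$. Thus $\|Dw\|_{L^2}\leq g_\tau(t)$.

The perimeters are bounded, and $\|\chi^\tau(t)-\chi_{E^\tau_t}\|_{H^{-1}}\leq C\sqrt\tau$. By the theorems of Ascoli-Arzel\`a and Helly, any sequence $\tau\to0$ has a subsequence along which, for every $t$, $E^\tau_t\to E_t$ in $L^1$ and $P(E_t^\tau)\to m_t\geq P(E_t)$. By definition of the slope, $\sigma(E_t,m_t)\leq\liminf g_\tau(t)$. Lower semicontinuity and Fatou's lemma in \eqref{discrete} give the integrated form of \eqref{EDI} between any two times.
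\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
We recall the argument of \cite{ES97,ES98,EscNis}, since we use it in a higher norm. Pull back \eqref{MS} by the diffeomorphism $x\mapsto x+\beta'(d(x))\psi(\pi(x))n(x)$ associated with $F$. The flow becomes
\[
\pa_t\psi=\mathcal V(\psi):=-\mathcal N(\psi)\big[H(\psi)+4\gamma v(\psi)\big].
\]
Here $H(\psi)$ and $v(\psi)$ are the curvature and the potential of $F_\psi$, read on $\pa F$. The operator $\mathcal N(\psi)$ is the two-phase Dirichlet-to-Neumann map, divided by $\nu_{F_\psi}\cdot\nu_F$. By Schauder theory, $\mathcal N(\psi)\in\mathcal L(\hh^{k-2},\hh^{k-3})$ and $v(\psi)\in\hh^{k-2}$ depend smoothly on $\psi\in\hh^{k-1}$. Hence $\mathcal V$ is smooth from a neighborhood of $0$ in $\hh^k$ to $\hh^{k-3}$. Moreover, $\mathcal V'(0)-\mathcal N(0)\Delta_\tau$ is bounded from $\hh^{k-1}$ to $\hh^{k-3}$.

The operator $-\mathcal N(0)\Delta_\tau$ is pseudodifferential, with the same principal symbol as $2(-\Delta_\tau)^{3/2}$. So $\mathcal N(0)\Delta_\tau$ generates an analytic semigroup on each space $h^{j,\alpha}$, with domain $h^{j+3,\alpha}$. We apply the theorem of Da Prato and Grisvard \cite{DPG} (see also \cite[Section 2]{Ang}), whose conclusion is stable under lower order perturbations. It shows that $\psi\mapsto(\pa_t\psi-\mathcal V'(0)\psi,\psi(0))$ is an isomorphism
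\[
C([0,T];\hh^k)\cap C^1([0,T];\hh^{k-3})\longrightarrow C([0,T];\hh^{k-3})\times\hh^k .
\]
The map $\mathcal V-\mathcal V'(0)$ has a small Lipschitz constant near $0$. Hence, for small $T$ and $\eps_1$, the contraction principle gives existence, uniqueness and \eqref{lip}. Smoothness for $t>0$ is proved in \cite{EscNis}; see also \cite[Section 4]{DK} for the torus.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LS}]
We use the reduction of \cite{Simon}. Replace $\psi$ by the variable $\vphi(y):=\int_0^{\psi(y)}\det(I+sB_F(y))\,ds$. This change of variables is analytic near $0$ in $C^{2,\alpha}(\pa F)$, and it turns the volume constraint into $\int_{\pa F}\vphi=0$. In this proof all function spaces consist of functions with zero average on $\pa F$.

By \eqref{first}, the $L^2$ gradient $\mathcal M(\vphi)$ of $\mathcal J(\vphi):=J(F_\psi)$ is the function $(H_{F_\psi}+4\gamma v_{F_\psi})(y+\psi\nu_F)$ minus its average. The maps $\mathcal J:C^{2,\alpha}\to\R$ and $\mathcal M:C^{2,\alpha}\to C^{0,\alpha}$ are analytic near $0$. For the nonlocal term this follows from the implicit function theorem in $W^{2,q}(\T^N)$, with $q$ large. Indeed, after the pull-back of the previous proof, the potential solves an elliptic equation whose coefficients and right-hand side are analytic in $\psi$.

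Up to subtracting the average, $\mathcal M'(\vphi)$ is a second order differential operator plus the integral operator with kernel $8\gamma G(y+\psi\nu_F(y),z+\psi\nu_F(z))$. This kernel is weakly singular, uniformly in $\psi$. Therefore $\mathcal M'(\vphi)\to\mathcal M'(0)$ in $\mathcal L(H^2,L^2)$ as $\vphi\to0$ in $C^{2,\alpha}$. The operator $\mathcal M'(0)$ is $L_F$ followed by subtraction of the average, so it is elliptic and self-adjoint. Let $\Pi$ be the orthogonal projection onto its finite dimensional kernel $\mathcal K$. Then $\mathcal M+\Pi$ has an analytic local inverse $\Psi$, and near $0$
\[
\|\vphi_1-\vphi_2\|_{H^2}\leq C\|(\mathcal M+\Pi)(\vphi_1)-(\mathcal M+\Pi)(\vphi_2)\|_{L^2}.
\]

With $\vphi_*:=\Psi(\Pi\vphi)$, this gives $\|\vphi-\vphi_*\|_{H^2}\leq C\|\mathcal M(\vphi)\|_{L^2}$. Hence $\|\mathcal M\|_{L^2}\leq C\|\mathcal M(\vphi)\|_{L^2}$ on the segment from $\vphi$ to $\vphi_*$. For the analytic function $\jmath:=\mathcal J\circ\Psi$ on $\mathcal K$ we obtain
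\[
|\mathcal J(\vphi)-\jmath(\Pi\vphi)|\leq C\|\mathcal M(\vphi)\|_{L^2}^2,\qquad|D\jmath(\Pi\vphi)|\leq C\|\mathcal M(\vphi)\|_{L^2}.
\]
The classical \L ojasiewicz inequality $|\jmath-\jmath(0)|^{1-\theta}\leq C|D\jmath|$ now proves the first assertion.

The translates of $F$ are critical, so $T(\pa F)\subset\mathcal K$. If $F$ is strictly stable, equality holds. Let $\vphi_z$ correspond to $F+z$. The map $z\mapsto\Pi\vphi_z$ has differential $z\mapsto z\cdot\nu_F$ at $0$, so its image covers a neighborhood of $0$ in $\mathcal K$. Since $\mathcal M(\vphi_z)=0$, we have $\Psi(\Pi\vphi_z)=\vphi_z$. Thus $\Psi$ maps a neighborhood of $0$ in $\mathcal K$ to translates of $F$. In particular $\jmath$ is constant there, which gives $\theta=\frac12$. Finally, if $\mathcal M(\vphi)=0$, then $\vphi=\Psi(\Pi\vphi)$, so $\vphi$ corresponds to a translate of $F$.
\end{proof}

\end{document}
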